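\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Rates for Free Energy Universality of Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal error term in the Sawhney--Sellke universality theorem for spherical spin glasses. If the $p$-spin couplings have $2p+\eps$ moments with $0<\eps<1$, the worst-case $L^1$ error of the free energy and ground state energy has exact order $N^{2/(2+\eps)}$ with an external field, and $N^{1-\eps/2}$ without one. With enough moments, the error is at most $\sqrt N$ times a power of $\log N$.
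\end{abstract}
\maketitle

\section{Introduction}

We find the rate at which the free energy of a spherical mixed $p$-spin model becomes independent of the law of its disorder. This makes the main theorem of Sawhney and Sellke \cite{SS} sharp up to a constant factor, throughout the range of $\eps$ in which it is stated.

\subsection{Formal statement of results}
Fix $P\ge2$ and $\gamma_1,\dots,\gamma_P\ge0$, not all zero, and put $\xi(t)=\sum_p\gamma_p^2t^p$. The entries of a symmetric tensor are indexed by multisets $I$ of elements of $[N]$. Let $|I|$ be the size of $I$, let $n_I$ be its number of distinct orderings, and let $x^I=\prod_{i\in I}x_i$.

\begin{definition}
A \emph{disorder} $\vec J=(J_I)_{1\le|I|\le P}$ is a family of independent centered variables with $\E J_I^2=1/n_I$. Their laws may depend on $I$ and $N$. It obeys \emph{$(C,\eps)$-moment bounds} if $\E|J_I|^{2|I|+\eps}\le C$ for all $I$. Gaussian disorder is written $\vec G$.

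Let $\mu$ be the uniform probability measure on the unit sphere $\cS\subset\R^N$. With $X_I=\sqrt{n_I}J_I$, the Hamiltonian and free energy are
\[
H(x)=\sum_IX_Ia_I(x),\qquad a_I(x)=\gamma_{|I|}\sqrt{Nn_I}\,x^I,\qquad F_\beta(\vec J)=\frac1\beta\log\int e^{\beta H}d\mu .
\]
The endpoints are $F_0=\int H\,d\mu$ and the ground state energy $F_\infty=\max_{\cS}H$.
\end{definition}

This is the model of \cite{SS} in the variable $x=\sigma/\sqrt N$, and $\E H(x)H(x')=N\xi(\la x,x'\ra)$. The term $p=1$ is the external field. For Gaussian disorder, $F_\beta/N$ converges to the value given by the Parisi formula \cite{Tal06,Che13}. The following result extends this to general disorder.

\begin{theorem}[{\cite[Theorem 1.4]{SS}}]\label{thm:SS}
Under $(C,\eps)$-moment bounds with $\eps\in(0,1)$, there is $c\ge\Omega_P(\eps)$ with $\E|F_\beta(\vec J)-\E F_\beta(\vec G)|\le N^{1-c}$ for all large $N$ and all $\beta\in[0,\infty]$.
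\end{theorem}

The exponent produced in \cite{SS} is small and deteriorates as $P$ grows. Kim \cite{Kim1} has since treated the leading order of the free energy for regularly varying disorder at and below the threshold of $2p$ moments. Universality of the annealed complexity is studied in \cite{Kim2,CLS}. We know of no improvement to the rate in Theorem~\ref{thm:SS} for models with interactions of degree $p\ge3$. For matrices, much finer results are available \cite{BY,LY}. For Ising spins, universality goes back to \cite{Tal02,CH,Cha}. In the Sherrington--Kirkpatrick model with three moments, \cite{CH} gives error $O(\sqrt N)$ at fixed temperature and $O(N^{5/6})$ for the ground state.

Our main result identifies the correct exponent, which does not depend on $P$. Set
\[
c_*=\begin{cases}\eps/(2+\eps)&\text{if }\gamma_1>0,\\ \eps/2&\text{if }\gamma_1=0.\end{cases}
\]

\begin{theorem}\label{thm:main}
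Let $\eps>0$ and let $\vec J$ obey $(C,\eps)$-moment bounds. Then uniformly in $\beta\in[0,\infty]$,
\[
\E|F_\beta(\vec J)-\E F_\beta(\vec G)|\ll N^{1-c_*}+\sqrt N(\log N)^{10P(P+4)}.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Fix any $\xi$ as above, $\eps>0$, $\beta\in(0,\infty]$, and $C$ large in terms of $P,\eps$. For every large $N$, some disorder obeying $(C,\eps)$-moment bounds has
\[
\E|F_\beta(\vec J)-\E F_\beta(\vec G)|\gg_\beta N^{1-c_*}+\gamma_1\sqrt N.
\]
\end{theorem}

The two bounds agree up to a constant whenever $c_*<1/2$, and in particular for all $\eps\in(0,1)$. When $\gamma_1>0$, they agree up to logarithms for every $\eps$. We do not determine whether the logarithms can be removed, nor the true order when $\gamma_1=0$ and $\eps>1$.

Without an external field, the term $N^{1-\eps/2}$ is caused by rare couplings of size $\sqrt N$. When no such coupling is present, square-root accuracy needs only $2p$ moments.

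\begin{theorem}\label{thm:prob}
There is $c_1=c_1(\xi)>0$ with the following property. Suppose $\E|J_I|^{2\max(|I|,2)}\le C$ for all $I$, and let $\mathcal E$ be the event that $|X_I|\le c_1\sqrt N$ whenever $|I|\ge2$. For every fixed $\delta>0$, uniformly in $\beta\in[0,\infty]$,
\[
\E\big[|F_\beta(\vec J)-\E F_\beta(\vec G)|\,\one_{\mathcal E}\big]\ll N^{1/2+\delta}.
\]
\end{theorem}

In the Bai--Yin setting of \cite[Theorem 1.5]{SS} one has $\PP(\mathcal E)\to1$. So if the field is absent or has four moments, the error there is $N^{1/2+o(1)}$ in probability, rather than $o(N)$.

\subsection{Proof Outline}
We start from the decomposition of \cite{SS}, writing $x=w+y$ with $w$ carrying the large coordinates and $y$ delocalized. The use of rotations to treat the external field also comes from that paper. Four further steps give the sharp rate.

First, errors are measured against the localized mass $m=|w|^2$. In the Gaussian model, localizing mass $m$ costs free energy of order $Nm$, so any error $o(Nm)$ is harmless. Second, in the union bound over $w$ we resample only the couplings that touch the support of $w$. Their fluctuations shrink with $m$, which lets the threshold for a large coordinate be polylogarithmic. Third, we use a one-sided Lindeberg exchange that converts the third-order error into a weak Gaussian field. For $p\ge3$ it remains effective for $\beta$ almost as large as $\sqrt N$. Fourth, the exchange is too lossy for $p\le2$. Once the other terms are Gaussian, however, we may rotate these two terms freely, and we control them by eigenvalue rigidity.

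\subsection{Notation}
Throughout, $N$ is large. The symbols $\ll$ and $O(\cdot)$ have the same meaning. They, and $o(\cdot)$, may depend on $P$, $\xi$, the moment bounds and fixed exponents, and are uniform in everything else. An event is \emph{overwhelming} if it has probability $1-N^{-\omega(1)}$. The free energies below have polynomially bounded second moments, so we ignore complements of overwhelming events in expectations.

We write $|x|$ for the Euclidean norm, $\R^S$ for the vectors supported in $S$, and $I\pm i$ for adding or removing one copy of $i$. The letters $g,g_i,g_I$ denote fresh standard Gaussians. For a polynomial $f$, let $\|f\|$ be the supremum of $|f|+|\nabla f|+\|\nabla^2f\|_{\rm op}$ on the unit ball. By Cauchy--Schwarz, $\E\|H\|^2\ll N^{P+1}$. For a finite measure $\nu$ put
\[
F(f;\nu)=\frac1\beta\log\int e^{\beta f}d\nu,\qquad F(f)=F(f;\mu).
\]
A \emph{mixture} is a polynomial $\zeta(t)$ of degree at most $P$ with nonnegative coefficients, $\zeta(0)=0$ and $\zeta(1)\ll1$. Let $G_\zeta$ be a fresh centered Gaussian polynomial with covariance $N\zeta(\la x,x'\ra)$, and let $\cF(\zeta)=\E F(G_\zeta)$. A standard net argument gives $\|G_\zeta\|\ll N$, both in $L^2$ and with overwhelming probability. We use the following standard facts.
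\begin{enumerate}
\item[(F1)] $F(\cdot;\nu)$ is convex, monotone and $1$-Lipschitz in the supremum norm. Hence $\E F$ increases if we add an independent centered process, or increase an independent coefficient in the convex order $\preceq$.
\item[(F2)] If centered Gaussian processes satisfy $\E(V(y)-V(y'))^2\le\E(V'(y)-V'(y'))^2$, then $\E F(f+V;\nu)\le\E F(f+V';\nu)$. This is the Sudakov--Fernique interpolation; see \cite{ChaSF}.
\item[(F3)] For independent $Y_l$ and any $n$ vectors $z$ with entries in $[-1,1]$, symmetrization and Hoeffding's inequality give $\E\max_z|\sum_lz_l(Y_l-\E Y_l)|\ll\sqrt{\log 2n}\;\E(\sum_lY_l^2)^{1/2}$.
\item[(F4)] A sum $\Sigma$ of independent $[0,B]$-valued variables is at most $6\E\Sigma+B\log^2N$ with overwhelming probability.
\item[(F5)] A convex $\ell$-Lipschitz function of independent uniform signs differs from its median by more than $t$ with probability at most $4e^{-t^2/16\ell^2}$ \cite{Tal96}.
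\end{enumerate}

\section{Truncation to regular disorder}

Fix $\alpha\in(0,1]$ and $\phi\in(0,\frac1{8P}]$, and set
\[
L=(\log N)^{P+4},\quad T=N^{\frac1{2+2\alpha}},\quad\iota=N^{-P},\quad
\eta=\begin{cases}N^{-\alpha/(1+\alpha)}&\text{if }\alpha<1,\\N^{-1/2}L^{10P}&\text{if }\alpha=1.\end{cases}
\]
Our target error is $N\eta\ge\max(T^2,\sqrt NL^{10P})$. Until Section~\ref{sec:finish} we assume
\begin{equation}\label{eq:beta}
\eta\le\beta\le(\log N)/\eta.
\end{equation}
In particular $1/\beta\le\sqrt N$. Let $h_i=X_{\{i\}}$ if $\gamma_1>0$, and let $h=0$ if $\gamma_1=0$.

\begin{definition}
A disorder is \emph{regular} if the following hold. For each $i$, $|h_i|\le3T$ and $\E|h_i|^{2+2\alpha}\ll1$. For $|I|\ge2$, $\E|X_I|^{2|I|}\ll1$, and $X_I$ is either Gaussian or bounded by $3N^{1/2-\phi}$.
\end{definition}

A heavy-tailed field forces some spins to be large, so we adapt the notion of delocalization to $h$:
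\[
b_i=\frac{L(1+|h_i|)}{\sqrt N},\qquad\cB=\prod_i[-b_i,b_i],\qquad\mm(x)=\sum_ix_i^2\one_{|x_i|>b_i}.
\]
For regular disorder, (F4) shows that $\sum_i(1+|h_i|)^2\ll N$ and $\sum_i(1+|h_i|)^{2+2\alpha}\ll N\log^2N$ with overwhelming probability. We call such $h$ \emph{good}. For good $h$,
\begin{equation}\label{eq:b}
|b|\ll L,\qquad\sum_ib_i^{2+a}\le L^5N^{-a/2}\quad(0\le a\le2\alpha),\qquad\|b\|_4^4\le\|b\|_{2+2\alpha}^4\le L^{10}\eta^2.
\end{equation}
The symbol $\E_h$ denotes expectation \emph{conditional on} a good $h$.

The core of the paper is the next statement. It says that universality survives a reward for localization.

\begin{proposition}\label{prop:core}
There is $c_0=c_0(\xi)>0$ such that, with $\psi(m)=c_0N(1+1/\beta)m$, every regular disorder satisfies
\begin{align}
\E F(H+\psi(\mm))&\le\cF(\xi)+O(N\eta),\label{eq:upper}\\
\E(\cF(\xi)-F(H))_+&\ll N\eta.\label{eq:lower}
\end{align}
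\end{proposition}

The reward absorbs the entries removed by truncation. For matrices, the fact that isolated entries below order $\sqrt N$ are harmless is central to \cite{LY}.

\begin{lemma}\label{lem:trunc}
There is $c_1=c_1(\xi)>0$ such that the following holds. Let $\eps\ge0$. Suppose $\E|X_I|^{2|I|+\eps}\ll1$ for $|I|\ge2$, and $\E|h_i|^{2+2\alpha}\ll1$. Then there is a regular disorder whose Hamiltonian $\tilde H$ and localized mass $\mm$ satisfy
\[
|H-\tilde H|\le c_0N\mm+Y+Y'\quad\text{on }\cS.
\]
Here $Y,Y'\ge0$ are random variables, $Y'=0$ on $\mathcal E$, and with $\varkappa=N^{2P\phi-\eps(1/2-\phi)}$,
\[
\E Y\ll N\eta(1+L^2\varkappa),\qquad\E Y'\ll N^{1-\eps/2}.
\]
\end{lemma}

\begin{proof}
Let $T_I=T$ if $|I|=1$ and $T_I=N^{1/2-\phi}$ otherwise. Call $I$ \emph{high} if $|X_I|>T_I$. Write
\[
X_I=X_I\one_{I\text{ high}}+\mu_I+\sigma_I\tilde X_I
\]
with $\sigma_I>0$ and $\tilde X_I$ centered of variance one. If $\E|X_I|^q\ll1$ then $|\mu_I|+|1-\sigma_I|\ll T_I^{2-q}$, so $\tilde X$ is regular. By Cauchy--Schwarz, the terms $\mu_I+(\sigma_I-1)\tilde X_I$ with $|I|=p$ contribute an expected supremum $O(N^{(p+1)/2}T_I^{2-q})$. This is $O(T^2)$ for $p=1$ and $O(\varkappa\sqrt N)$ for $p\ge2$.

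If $\{i\}$ is high then $|\tilde h_i|\le1$, so $\sqrt Nb_i\le2L\le|h_i|$. Let $\Sigma$ be the sum of $h_i^2$ over such $i$, so that $\E\Sigma\ll T^2$. These entries contribute at most
\[
\gamma_1\big(\sqrt{N\mm\Sigma}+\Sigma\big)\le\tfrac12c_0N\mm+O(\Sigma).
\]

For $|I|\ge2$ we have $|a_I(x)|\ll\sqrt N\max_{i\in I}x_i^2$. Entries above $c_1\sqrt N$ therefore contribute at most $Y'=O(\sqrt N)\sum_{|I|\ge2}|X_I|\one_{|X_I|>c_1\sqrt N}$, and $\E Y'\ll N^{1-\eps/2}$. Let $n$ count the high $I$ with $|I|\ge2$, and let $n'$ count those sharing an index with another one. Markov's inequality gives $\E n\ll\varkappa$ and $\E n'\ll N^{-1+4P\phi}\le N^{-1/2}$. The high entries of size at most $c_1\sqrt N$ contribute
\[
O(c_1N)\big(\mm+n\|b\|_\infty^2+n'\big),
\]
with a constant depending only on $\xi$. Take $c_1$ small and use $\|b\|_\infty^2\ll L^2\eta$.
\end{proof}

From here through Section~\ref{sec:regular} the disorder is regular.

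\section{Decomposition of the sphere}

\subsection{Subspheres}
Call $(S,w)$ \emph{admissible} if $w\in\R^S$, $|w|\le1$ and $|S|\le N|w|^2/L^2$. For a pair $(S,w)$ we always write
\[
k=|S|,\qquad m=|w|^2,\qquad r=\sqrt{1-m}.
\]
Let $\mu_{S,r}$ be the uniform probability measure on the sphere of radius $r$ in $\R^{S^c}$. Let $\nu_{S,r}$ be its restriction to $\cB$, without renormalization. It has mass $1-o(1)$.

\begin{lemma}\label{lem:slice}
Let $f$ be a polynomial.
\begin{enumerate}
\item[(a)] For any Borel $\varphi:[0,1]\to[-\infty,\infty)$ that is bounded above,
\[
F(f+\varphi(\mm))\le\frac1\beta+\sup_{(S,w)}\Big\{F(f(w+\cdot);\nu_{S,r})+\varphi(m)-\frac{Nm}{4\beta}\Big\},
\]
where the supremum is over admissible pairs with $|w_i|>b_i$ for all $i\in S$.
\item[(b)] If $k\le N/L^2$ and $r\le1$, then $F(f;\nu_{S,r})\le F(f;\nu_{\emptyset,r})+O(k\log N/\beta+\iota\|f\|)$. The same holds with $2\cB$ in place of $\cB$.
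\item[(c)] If $k\le N/L^2$, $w\in\R^S$ and $m\le1/2$, then
\[
F(f(w+\cdot);\mu_{S,r})\le F(f)+O\big((Nm+k\log N)/\beta+\iota\|f\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\mu$ we have $x=z+\sqrt{1-|z|^2}\,u$, where $u\sim\mu_{S,1}$ is independent of $z\in\R^S$. The density of $z$ is $c_{N,k}(1-|z|^2)^{(N-k-2)/2}$, with $1\le c_{N,k}\le N^{k/2}$.

For (a), partition $\cS$ according to $S=\{i:|x_i|>b_i\}$. Then $(S,z)$ is admissible, and the density times $e^{N|z|^2/4}$ is at most $N^{k/2}e^{-kL^2/8}$. Integrating over $z$ and summing over $S$ gives at most $\sum_k(2N^{3/2}e^{-L^2/8})^k\le2$.

For (b), restrict to $|z|\le\iota$, which has probability $N^{-O(k)}$. There $|x-u|\le2\iota$, and $ru\in\cB$ implies $rx\in\cB$; likewise for $2\cB$. For (c), restrict to $|z-w|\le\iota$, which has probability at least $N^{-O(k)}e^{-O(Nm)}$.
\end{proof}

\subsection{The cost of localization}
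We first show that a weak Gaussian field acts only at second order. The comparison \eqref{eq:drift} below is a weak form of a theorem of van Handel \cite{vH}; we derive it from the classical one.

\begin{lemma}\label{lem:susc}
Let $\zeta$ be a mixture whose coefficient of $t^p$ is $\gg1$ for some $p$. For $0\le s\le1$,
\[
\cF(\zeta+s^2t)\le\cF(\zeta)+O\big(Ns^2+\sqrt{N\log N}\big).
\]
\end{lemma}

\begin{proof}
Let $V=G_{t^p}/\sqrt N$. On $\cS$ we have $\min_\pm|x\pm x'|^2\le\E(V(x)-V(x'))^2$. So the centered process $|\la g,x\ra|-\sqrt{2/\pi}$ has subgaussian increments in the canonical metric of $V$. By Talagrand's comparison theorem \cite[Section 8.6]{Ver}, its expected maximum over any finite set $A$ is at most $K_0\E\max_AV$, with $K_0$ absolute. Thus $\E\max_A\la g,\cdot\ra\le K_0\E\max_AV+1$.

Let $f$ be a function on a finite subset of $\cS$, normalized by $\max f=0$, and let $A_j=\{f\ge-j\}$. If $|g|\le N/2$, then $\max(f+\la g,\cdot\ra)\le1+\max_{1\le j\le N}(\max_{A_j}\la g,\cdot\ra-j)$. Gaussian concentration gives
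\begin{equation}\label{eq:drift}
\E\max(f+\la g,\cdot\ra)\le\E\max(f+K_0V)+O(\sqrt{\log N}).
\end{equation}
Now $\log\sum_xe^{f(x)}$ is the expected maximum of $f$ plus independent centered Gumbel variables. After scaling by $s\sqrt N$, \eqref{eq:drift} therefore applies to free energies of finitely supported measures, and by approximation to $\mu$. This gives
\[
\cF(\zeta+s^2t)\le\cF(\zeta+K_0^2s^2t^p)+O(\sqrt{N\log N}).
\]
The added term changes the amplitude of the $p$-spin part by $O(s^2)$, and hence $\cF$ by $O(Ns^2)$.
\end{proof}

Write $\zeta_m(t)=\zeta(m+(1-m)t)-\zeta(m)$. This is the usual mixture of the model on a band; see \cite{Sub}. The next lemma defines the constant $c_0$.

\begin{lemma}\label{lem:cost}
There is $c_0=c_0(\xi)>0$ such that for $m\in[0,1]$ and $\tau^2=o(m+\eta)$,
\[
\cF(\xi_m+\tau^2t)-\frac{Nm}{4\beta}\le\cF(\xi)-2\psi(m)+o(N(m+\eta)).
\]
\end{lemma}

\begin{proof}
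We may take $\tau=0$. For $m\le1/2$ this follows from Lemma~\ref{lem:susc}. For $m>1/2$ the extra field contributes at most $N\tau=o(N)$.

Let $\cF'(\zeta)=\E F(G_\zeta;\mu_{\{1\},1})$. Radial projection onto the equator $\{x_1=0\}$ pushes $\mu$ to $\mu_{\{1\},1}$ and changes $G_\zeta(x)$ by at most $2\|G_\zeta\||x_1|$. By symmetry, the expected Gibbs average of $x_1^2$ is $1/N$. Jensen's inequality under the Gibbs measure thus gives $\cF(\zeta)\le\cF'(\zeta)+O(\sqrt N)$.

The expected free energy of $G_\zeta$ on the slice $\{x_1=\sqrt m\}$ is $\cF'(\zeta_m)$. Averaging the slice over rotations gives $\mu$, so $\cF'(\zeta_m)\le\cF(\zeta)$ by Jensen's inequality. Hence
\begin{equation}\label{eq:mono}
\cF(\zeta_m)\le\cF(\zeta)+O(\sqrt N).
\end{equation}
Lemma~\ref{lem:slice}(c) applied to the same slice gives, for $m\le1/2$ and $0\le s\ll1$,
\begin{equation}\label{eq:tilt}
\cF(\zeta_m)+sN\sqrt m\le\E F(G_\zeta+sNx_1)+O\big((Nm+\log N)/\beta+\sqrt N\big).
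\end{equation}
By rotational invariance, $\E F(G_\zeta+sNx_1)=\cF(\zeta+s^2t)+O(\sqrt N)$. Take $\zeta=\xi$, let $s$ be a small multiple of $\sqrt m$, and apply Lemma~\ref{lem:susc}. For some $c>0$ and $C'\ge1$ depending only on $\xi$,
\[
\cF(\xi_m)\le\cF(\xi)-cNm+C'Nm/\beta+o(N\eta).
\]
After halving $c$ this also holds for $m>1/2$, by \eqref{eq:mono} and $\xi_m=(\xi_{1/2})_{2m-1}$. Average this bound, with weight $1/(8C')$, against \eqref{eq:mono}. The lemma follows with $2c_0=\min(c/(8C'),1/8)$.
\end{proof}

\section{Lindeberg Exchange and Concentration}

\subsection{One-sided exchange}
Put $Q=L^{3P/(1-\alpha)}$ if $\alpha<1$ and $Q=L$ if $\alpha=1$. Let $\Lambda=Q^4L^{6P}$, and note that $\Lambda\sqrt N\log^2N\le N\eta$. For $m\in[0,1]$ define the \emph{error field}
\[
E_m(y)=\sqrt N\sum_is_ig_iy_i,\qquad s_i^2=\min\{\Lambda,\ s_*^2(1+|h_i|)\},\qquad s_*^2=\frac{m+\eta}L.
\]
Then $s_i\ge s_*$, with equality if $h=0$. For good $h$ we have $\sum_is_i^2=o(N(m+\eta))$.

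The proof below bounds the third derivative of $F$ by its second derivative. This property is known as generalized self-concordance \cite{Bach}.

\begin{lemma}\label{lem:exchange}
Fix a good $h$, an admissible $(S,w)$, a nonzero finite measure $\nu$ on $2\cB\cap\R^{S^c}$, and a bounded function $f$. Let $I$ range over a family of multisets with $3\le|I|\le P$, each having at least two elements outside $S$. Let $X_I,X_I'$ be independent and centered, with variance one and fourth moments $O(1)$. Then
\[
\E_hF\Big(f+\sum_IX_Ia_I(w+\cdot);\nu\Big)\le\E_hF\Big(f+\sum_IX'_Ia_I(w+\cdot)+E_m;\nu\Big)+o(N(m+\eta)).
\]
\end{lemma}

\begin{proof}
Let $A_I$ be the supremum of $|a_I(w+y)|$ over $y\in2\cB\cap\R^{S^c}$. We may assume $A_I>0$, and we put $\delta_I=\beta A_I$. Say that $I$ has type $(j,d)$ if it has $j$ elements in $S$ and $d$ outside, counted with multiplicity. For this type set $\rho=\beta m^{j/2}N^{(1-d)/2}$, where $m^0=1$. By \eqref{eq:b} and $\|w\|_{2+a}\le\sqrt m$, for $i\notin S$ and $0\le a\le2\alpha$,
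\begin{equation}\label{eq:sums}
\sum_{I\ni i\text{ of type }(j,d)}A_I^2\delta_I^a\ll L^{5(P-1)}Nm^j\rho^a\,b_i^2(\sqrt Nb_i)^a.
\end{equation}
If $j=0$ then $d\ge3$ and $\rho\le\log N/(N\eta)$. If $j\ge1$ then $\rho\le\sqrt m\log N/(\eta\sqrt N)$. Put $a_*=\min(1,2\alpha)$. When $\alpha<1$ we have $(N\eta)^{-\alpha}=\eta$, $a_*>\alpha$, and $m^{(1+\alpha)/2}\eta^{(1-\alpha)/2}\le m+\eta$. Consequently
\begin{equation}\label{eq:rho}
\begin{aligned}
m^{j/2}\rho^\alpha&\le(m+\eta)\log N,& m^j\rho^{a_*}&\le N^{-\Omega(1)}(m+\eta)&&\text{if }\alpha<1,\\
m^{j/2}\rho^\alpha&\le L^{1-10P}(m+\eta),& m^j\rho^{a_*}&\le L^{1-10P}(m+\eta)&&\text{if }\alpha=1.
\end{aligned}
\end{equation}

\emph{Truncation.} Let $t_I=\max(Q,1/\delta_I)$, and let $\bar X_I$ be $X_I\one_{|X_I|\le t_I}$ minus its mean. Then
\[
\E(X_I-\bar X_I)^2\ll t_I^{-2}\le Q^{-2(1-\alpha)}\delta_I^{2\alpha}.
\]
On a box, a homogeneous polynomial of degree $d$ is bounded by the maximum of an associated multilinear form over $2^{dN}$ tuples of vertices. Apply (F3), and sum \eqref{eq:sums} over $i$ with $a=2\alpha$. Replacing $X$ by $\bar X$ in type $(j,d)$ thus costs
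\[
O\big(NL^{5P/2}Q^{-(1-\alpha)}m^{j/2}\rho^\alpha\big)=o(N(m+\eta)).
\]

\emph{Exchange.} Let $\theta_I=Q^4\min(1,\delta_I)$. We claim that replacing one $\bar X_I$ by $X'_I+\sqrt{\theta_I}g_I$ cannot decrease $\E_hF$. If $\delta_I>1/Q$ then $|\bar X_I|\le2Q$, so $\bar X_I\preceq\sqrt{2\pi}\,Qg$. The claim then follows from (F1), since $\theta_I\ge Q^3$.

Suppose $\delta=\delta_I\le1/Q$. Fix the other coefficients and let $\varphi(t)$ be the free energy as a function of this one. The derivatives $\varphi''$ and $\varphi'''$ are $\beta$ and $\beta^2$ times the second and third central Gibbs moments of $a_I$. So $|\varphi'''|\le2\delta\varphi''$, and for every centered $V$,
\[
\tfrac12\varphi''(0)\,\E V^2e^{-2\delta|V|}\le\E\varphi(V)-\varphi(0)\le\tfrac12\varphi''(0)\,\E V^2e^{2\delta|V|}.
\]
For $V=\bar X_I$ we have $\delta|V|\le2$, so $\E V^2e^{2\delta|V|}\le1+O(\delta)$. For $V=X_I'+\sqrt{Q\delta}\,g$ we have
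\[
\E V^2e^{-2\delta|V|}\ge\E V^2-2\delta\E|V|^3\ge1+Q\delta-O(\delta).
\]
Since $Q\to\infty$ and $\theta_I\ge Q\delta$, the claim holds. Apply it to each $I$ in turn.

\emph{Comparison with a field.} We are left with the extra process $V(y)=\sum_I\sqrt{\theta_I}g_Ia_I(w+y)$. Telescoping each monomial gives, on $2\cB\cap\R^{S^c}$,
\[
\E_h(V(y)-V(y'))^2\ll\sum_{i\notin S}(y_i-y_i')^2\,b_i^{-2}\sum_{I\ni i}\theta_IA_I^2.
\]
Use $\theta_I\le Q^4\delta_I^a$ and \eqref{eq:sums}, once with $a=0$ and once with $a=a_*$. By \eqref{eq:rho}, $b_i^{-2}\sum_{I\ni i}\theta_IA_I^2=o(Ns_i^2)$. So (F2) lets us replace $V$ by $E_m$.
\end{proof}

Terms with exactly one index outside $S$ form an external field, to which Lemma~\ref{lem:exchange} does not apply. The next lemma reduces the number of laws this field can have. Let $K=\lceil\log N\rceil$. For a large constant $C_1$, let $\Xi$ be symmetric with
\[
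\PP(|\Xi|>t)=C_1(K^{1/6}+t)^{-4},\qquad t\ge0.
\]
Then $\E\Xi^2=o(1)$.

\begin{lemma}\label{lem:cx}
Let $V=\sum_lc_lX_l$, where the $X_l$ are independent and centered with variance one and fourth moments $O(1)$. If $\sigma^2=\sum_lc_l^2\le1$ and $\max_l|c_l|\le K^{-1/2}$, then $V\preceq\sigma g+\Xi$, with $g$ and $\Xi$ independent.
\end{lemma}

\begin{proof}
The $L^1$ Berry--Esseen theorem \cite{Gol} bounds the Wasserstein distance from $V$ to $\sigma g$ by $\sigma^{-2}\sum_l\E|c_lX_l|^3\ll K^{-1/2}$. Also $\E V^4\ll1$. So for $t\ge0$,
\[
\E(V-t)_+-\E(\sigma g-t)_+\ll\min(K^{-1/2},t^{-3})\ll(K^{1/6}+t)^{-3}.
\]
For real $z$ we have $\E(z+\Xi)_+-z_+=\frac{C_1}6(K^{1/6}+|z|)^{-3}$. Averaging over $z=\sigma g-t$ gives $\E(V-t)_+\le\E(\sigma g+\Xi-t)_+$ when $C_1$ is large. The same holds for $-V$. For centered variables these inequalities characterize the convex order.
\end{proof}

\subsection{Concentration}
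In this subsection $X=(X_I)_{|I|\ge2}$, and $X'$ is an independent copy. Write
\begin{equation}\label{eq:sym}
X_I=\hat X_I+R_I\Delta_I,\qquad X'_I=\hat X_I-R_I\Delta_I,\qquad\Delta_I=|X_I-X'_I|/2,
\end{equation}
where the $R_I$ are independent uniform signs given $(\hat X,\Delta)$.

\begin{lemma}\label{lem:conc}
Let $\Phi_1,\dots,\Phi_n$ be convex functions of $X$ with $|\partial_I\Phi_l|\le\sup_{2\cB}|a_I|$. Then
\[
\E_h\max_l|\Phi_l-\E_h\Phi_l|\ll L^P\sqrt{N\log2n}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to bound $\max_l|\Phi_l(X)-\Phi_l(X')|$. As a function of $R$, each $\Phi_l(X)$ is convex and $\ell$-Lipschitz with $\ell^2=\sum_I\Delta_I^2\sup_{2\cB}a_I^2$. Moreover $\Phi_l(X')$ is the same function of $-R$. Apply (F5) and $\E_h\ell^2\ll NL^{2P}$.
\end{proof}

Let $\cN$ consist of $(\emptyset,0)$ and the admissible $(S,w)$ for which $m\in\iota^2\mathbb Z$ and $w/|w|$ lies in a fixed minimal $\iota$-net of the unit sphere of $\R^S$. It has $N^{O(k)}$ members with $|S|=k$. For $y\in\R^{S^c}$,
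\begin{equation}\label{eq:Z}
H(w+y)=H(y)+\gamma_1\sqrt N\la h,w\ra+Z_{S,w}(y),\qquad Z_{S,w}(y)=\sum_{|I|\ge2,\ I\cap S\ne\emptyset}X_Ia_I(w+y).
\end{equation}
Define $Z'_{S,w}$ in the same way from $X'$. Let $\E'$ denote expectation with $h$ and $X$ fixed.

\begin{lemma}\label{lem:resample}
For a large constant $C_2$,
\[
\E_h\max_{(S,w)\in\cN}\Big\{F(H+Z_{S,w};\nu_{S,r})-\E'F(H+Z'_{S,w};\nu_{S,r})-\frac{C_2Nm}{(\log N)^{1/4}}\Big\}\ll N\eta.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may move $\E'$ outside the maximum. Use \eqref{eq:sym} and set $M=L/\log N$. For $i\in I$ put $q_{I,i}=\Delta_Ib^{I-i}\one_{\Delta_I>M}$. For given $S$, we divide the terms $R_I\Delta_Ia_I(w+y)$ with $I\cap S\ne\emptyset$ into three classes.

\emph{Class 1: $\Delta_I>M$ and $I$ has at least two elements in $S$.} Let $\Upsilon=\sum_{|I|\ge2}R_I\Delta_I\one_{\Delta_I>M}a_I$. These terms sum to $\Upsilon(w+y)-\Upsilon(y)-\la\nabla\Upsilon(y),w\ra$, which is at most $\|\Upsilon\|m$ in absolute value. We show that $\|\Upsilon\|\le N/\log N$ with overwhelming probability, by a variant of \cite[Lemma 2.6]{SS}.

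By (F4), with overwhelming probability all sums $\sum_i\Delta_{I'+i}^2\one_{\Delta_{I'+i}>M}$ are $O(N/M^2)$. (Gaussian entries have $\Delta_I\le M$ with overwhelming probability.) Call a unit vector \emph{flat} if its nonzero entries have equal magnitude. Evaluate the degree-$p$ tensor of $\Upsilon$ on $p$ flat vectors whose largest support has size $n$. The result is a Rademacher sum of variance $O(N^2/(M^2n))$, and there are at most $(2N)^{pn}$ such tuples. By Hoeffding's inequality, with overwhelming probability all these values are $O(N\log N/M)$.

A unit vector with sorted magnitudes $x_1^*\ge x_2^*\ge\cdots$ is a combination of flat vectors with coefficients $\sqrt n(x_n^*-x_{n+1}^*)$. These sum to $O(\sqrt{\log N})$. Hence $\|\Upsilon\|\ll N(\log N)^{1+P/2}/M$, which suffices.

\emph{Class 2: $I$ has exactly one element $i$ in $S$, and $q_{I,i}>1$.} Let $U_i=\sum_{I\ni i}q_{I,i}\one_{q_{I,i}>1}$. For $y\in\cB$ these terms contribute
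\[
O\Big(\sqrt N\sum_i|w_i|U_i\Big)\ll\frac{Nm}{\log N}+|U|^2\log N.
\]
By \eqref{eq:b}, $\sum_{I\ni i}\E_hq_{I,i}^4\ll L^{10}\eta^2\le1$. This sum bounds both the mean and the variance of $U_i$. So $\E_h|U|^2\log N=o(N\eta)$.

\emph{Class 3: all other terms.} Let $V_i=\sum_{I\ni i}q_{I,i}^2\one_{q_{I,i}\le1}$. The bounds on $2p$-th moments give
\[
\E_hV_i\ll\sum_{p=2}^P(|b|/M)^{2p-2}\ll(\log N)^{2P-2}.
\]
By (F4), $\max_iV_i\le M^2$ with overwhelming probability.

Delete the terms of Classes 1 and 2 from both free energies. Condition on $\hat X$, $\Delta$ and the signs of the $I$ disjoint from $S$; this fixes $H$ on $\R^{S^c}$. The two free energies become $\varphi(R)$ and $\varphi(-R)$ for a single convex function $\varphi$ of the Class 3 signs. Since $\sum_{I\cap S\ne\emptyset}a_I(w+y)^2=N(\xi(1)-\xi(r^2))\ll Nm$, its Lipschitz constant satisfies
\[
\ell^2\ll NmM^2+N\sum_iw_i^2V_i\ll NmM^2.
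\]
Apply (F5) with a union bound over the $N^{O(k)}$ pairs of each size $k\ge1$. With overwhelming probability, every pair in $\cN$ has
\[
\varphi(R)-\varphi(-R)\ll M\sqrt{Nmk}\,(\log N)^{3/4}\le Nm(\log N)^{-1/4},
\]
where we used $k\le Nm/L^2$. Adding the three bounds proves the lemma.
\end{proof}

\section{Universality of the Linear and Quadratic Terms}

Let $H^\flat$ be $H$ with all couplings of degree at least three replaced by Gaussians. Its disorder is again regular. Its quadratic part is $\gamma_2N\la x,Wx\ra/\sqrt2$, where $W_{ij}=X_{\{i,j\}}\sqrt{(1+\one_{i=j})/N}$.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$, and let $\Pi_l$ project onto the first $l$ eigenvectors. Let $\bar\lambda_l$ be the $l/N$ quantile of the semicircle law on $[-2,2]$, and $m_{sc}$ the Stieltjes transform of that law. For $1\le l<N$ set
\[
B_l=\Pi_l-\frac lN\mathrm{Id},\qquad\omega_l=\Big(\frac N{\min(l,N-l)}\Big)^{1/3}.
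\]
Then $\bar\lambda_{l+1}-\bar\lambda_l\ll\omega_l/N$.

The entries of $W$ have fourth moments $O(N^{-2})$, and each is $O(N^{-\phi})$ outside an event of probability $e^{-N^{\Omega(1)}}$. For such matrices, the rigidity theorem \cite[Theorem 3.6]{LY} and the local law of \cite{EKYY}, in the form \cite[Lemma 3.1]{LY}, give the following with overwhelming probability:
\begin{equation}\label{eq:rmt}
\max_l|\lambda_l-\bar\lambda_l|\le N^{-1/2},\qquad\max_i|(W-z)^{-1}_{ii}-m_{sc}(z)|\le N^{-\phi/2}.
\end{equation}
The second bound holds for all $z$ with $|\Re z|\le5$ and $N^{-1/2}\le\Im z\le10$. Neither result requires identically distributed entries.

\begin{lemma}\label{lem:diag}
If \eqref{eq:rmt} holds, then $\omega_l|(B_l)_{ii}|\ll N^{-\phi/4}$ for all $i,l$.
\end{lemma}

\begin{proof}
By symmetry take $l\le N/2$. The first $l$ eigenvalues lie within $y=\bar\lambda_l+2+N^{-1/2}\ll\omega_l^{-2}+N^{-1/2}$ of $-2$. Thus $(\Pi_l)_{ii}\le2y\,\Im(W+2-\mathrm iy)^{-1}_{ii}\ll y$, and $\omega_l|(B_l)_{ii}|\ll\omega_l^{-1}+N^{-1/6}$. This suffices if $\omega_l\ge N^{\phi/4}$.

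Otherwise, convolve the spectral measure of $W$ at $e_i$, and the semicircle law, with the Cauchy kernel of width $N^{-1/2}$. The resulting densities differ by at most $N^{-\phi/2}$ on $[-5,5]$. Both measures live on $[-3,3]$, the kernel has mass $O(N^{-1/4})$ beyond distance $N^{-1/4}$, and the semicircle density is bounded. So the original distribution functions differ by $O(N^{-\phi/2})$. With rigidity this gives $|(B_l)_{ii}|\ll N^{-\phi/2}$.
\end{proof}

For a mixture $\zeta$ and $0\le a,\tau\ll1$, define
\[
\Theta(W,u)=\E F\big(aN\la x,Wx\ra/\sqrt2+\tau\sqrt N\la u,x\ra+G_\zeta(x)\big),
\]
where only $G_\zeta$ is averaged. This is invariant under simultaneous rotation of $W$ and $u$. It is $O(N)$-Lipschitz in $W$ for the operator norm, and $O(\sqrt N)$-Lipschitz in $u$. Let $\Gamma=\mathrm{diag}(\bar\lambda_l)$, let $\vec1=(1,\dots,1)$, and put
\[
[u,u']=\log N\cdot\max_l\omega_l|\la u,B_lu'\ra|,\qquad D(u)=\big||u|^2-N\big|+[u,u].
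\]

\begin{lemma}\label{lem:rotate}
If \eqref{eq:rmt} holds, then $|\Theta(W,u)-\Theta(\Gamma,\vec1)|\ll\sqrt N+D(u)$ for every $u\in\R^N$.
\end{lemma}

\begin{proof}
Work in an eigenbasis of $W$ with all $u_l\ge0$, and replace $W$ by $\Gamma$ at cost $O(\sqrt N)$. If $|u|^2<N/2$ then $D(u)>N/2$ and the claim is trivial. Otherwise rescale to $|u|^2=N$. This costs $O(D(u))$ and at most doubles $[u,u]$.

Put $d_l=\sum_{j\le l}(1-u_j^2)$, so that $d_0=d_N=0$ and $d_l=-\la u,B_lu\ra$ otherwise. Let $u_l(t)=\sqrt{(1-t)u_l^2+t}$. Let $A(t)$ be the skew-symmetric tridiagonal matrix with
\[
A_{l,l+1}(t)=\frac{d_l}{2u_l(t)u_{l+1}(t)}.
\]
Then $(A(t)u(t))_l=(d_l-d_{l-1})/(2u_l(t))=u_l'(t)$. With $t_0=N^{-2}$, solve $\mathsf O'=A\mathsf O$, $\mathsf O(t_0)=\mathrm{Id}$. The solution is orthogonal and $\mathsf O(1)u(t_0)=\vec1$.

We have $(\mathsf O^\top\Gamma\mathsf O)'=\mathsf O^\top(\Gamma A-A\Gamma)\mathsf O$. The commutator is tridiagonal and $u_l(t)\ge\sqrt t$, so
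\[
\|\mathsf O(1)^\top\Gamma\mathsf O(1)-\Gamma\|_{\rm op}\le\int_{t_0}^1\frac{dt}t\,\max_l|d_l|(\bar\lambda_{l+1}-\bar\lambda_l)\ll\frac{[u,u]}N.
\]
Finally, $\Theta(\Gamma,\vec1)=\Theta(\mathsf O(1)^\top\Gamma\mathsf O(1),u(t_0))$ and $|u-u(t_0)|^2\le2Nt_0$.
\end{proof}

\begin{proposition}\label{prop:flat}
There is a function $Y_0(h)\ge0$ with $\E Y_0\ll N\eta$ such that the following holds for all good $h$. Let $r,m\in[0,1]$, $\lambda\in[0,3]$, and let $\zeta$ be a mixture. Let $v$ be a fresh vector with independent centered coordinates of a common variance $\varsigma^2\ll1$, satisfying $\PP(|v_i|>t\varsigma)\ll t^{-4}$. Put $\bar\zeta=\xi+\zeta+(\varsigma^2+\lambda^2s_*^2)t$. Then
\[
\E_h\Big|F\big(H^\flat+G_\zeta+\sqrt N\la v,\cdot\ra+\lambda E_m;\mu_{\emptyset,r}\big)-\cF\big(\bar\zeta(r^2t)\big)\Big|\le Y_0(h)+o(Nm).
\]
\end{proposition}

\begin{proof}
Set
\[
\tau_0^2=\gamma_1^2+\varsigma^2+\lambda^2s_*^2,\qquad\kappa=\gamma_1/\tau_0,\qquad z_i=(v_i+\lambda s_ig_i)/\tau_0,\qquad u=\kappa h+z.
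\]
If $\tau_0=0$, take $\kappa=0$ and $z=g$. Rescale to the unit sphere. Given $(W,u)$, the mean of the free energy is $\Theta(W,u)$ with $a=\gamma_2r^2$, $\tau=r\tau_0$ and the appropriate mixture. By Gaussian concentration, the fluctuations about this mean are $O(\sqrt N)$.

Given $h$, the $z_i$ are independent and centered with variances $1-\kappa^2+\vartheta_i$. Here $\vartheta_i=0$ if $\gamma_1=0$, and $0\le\vartheta_i\ll s_i^2$ otherwise. So the variances are $O(\Lambda)$ and $\sum_i\vartheta_i=o(N(m+\eta))$. Splitting at $\varsigma N^{1/4}$ shows $\E\|v\|_4^2\ll\varsigma^2\sqrt{N\log N}$, so $\E_h\|z\|_4^2\ll\Lambda\sqrt N$. Fix $W$ satisfying \eqref{eq:rmt}; it is independent of $(h,z)$. We have
\[
D(u)\le\kappa^2D(h)+2|\la h,z\ra|+2[h,z]+\big||z|^2-(1-\kappa^2)N\big|+[z,z].
\]

We treat the maximum over $l$ by the dyadic argument of Rademacher and Menshov. For each dyadic interval $\mathcal D\subseteq[1,N/2]$, take the projection onto the eigenvectors indexed by $\mathcal D$, multiplied by $(N/\max\mathcal D)^{1/3}$. Let $\mathcal Q$ consist of these matrices, their analogues at the upper edge, and $\mathrm{Id}$. Then
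\[
\sum_{\mathsf Q\in\mathcal Q}\|\mathsf Q\|_F^2\ll\log N\sum_{l\le N}(N/l)^{2/3}\ll N\log N.
\]
Each $\omega_lB_l$ is a combination of $O(\log N)$ members of $\mathcal Q$ with coefficients in $[-1,1]$. So every linear functional $\ell$ satisfies
\begin{equation}\label{eq:RM}
\max_l\omega_l|\ell(B_l)|\ll\Big(\log N\sum_{\mathsf Q\in\mathcal Q}\ell(\mathsf Q)^2\Big)^{1/2}.
\end{equation}
Apply this to $\la z,\mathsf Qh\ra$ and to $\sum_{i\ne j}\mathsf Q_{ij}z_iz_j$. Their second moments over $z$ are $O(\Lambda|\mathsf Qh|^2)$ and $O(\Lambda^2\|\mathsf Q\|_F^2)$.

It remains to consider the diagonal part $\omega_l\sum_i(B_l)_{ii}z_i^2$. Since $\operatorname{tr}B_l=0$, Lemma~\ref{lem:diag} bounds its mean by $O(N^{-\phi/4}\sum_i\vartheta_i)$. By (F3), its expected maximal deviation from the mean is $O(N^{-\phi/4}\sqrt{\log N}\,\E_h\|z\|_4^2)$. Similarly, $|z|^2$ deviates from its mean by $O(\E_h\|z\|_4^2)$ in $L^1$. Altogether,
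\[
\E[D(u)\mid h,W]\ll\one_{\gamma_1>0}D(h)+\Big(\Lambda\log^3N\sum_{\mathsf Q}|\mathsf Qh|^2\Big)^{1/2}+N\eta+o(Nm).
\]
Let $Y_0(h)$ be a large multiple of the first three terms on the right, averaged over $W$ conditioned on \eqref{eq:rmt}. It does not depend on $r,m,\lambda,\zeta$ or $v$.

If $\gamma_1>0$, the same computation with $h$ in place of $z$ gives $\E[D(h)\mid W]\ll\E\|h\|_4^2+\sqrt N\log^2N$. Here $\E\|h\|_4^2\le\E\|h\|_{2+2\alpha}^2\ll T^2$. Also $\E[|\mathsf Qh|^2\mid W]\le\|\mathsf Q\|_F^2$. Hence $\E Y_0\ll N\eta$.

By Lemma~\ref{lem:rotate}, the desired bound now holds with $\Theta(\Gamma,\vec1)$ in place of $\cF(\bar\zeta(r^2t))$. The same argument for Gaussian $W$ and $u=g$ shows that these two numbers differ by $O(N\eta)$.
\end{proof}

\section{Universality for Regular Disorder}\label{sec:regular}

We now prove Proposition~\ref{prop:core}. The upper bound comes first because the lower bound uses it.

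\subsection{Upper bound on the free energy}

\begin{proof}[Proof of \eqref{eq:upper}]
Condition on a good $h$, and apply Lemma~\ref{lem:slice}(a) and \eqref{eq:Z}. If $|w_i|>b_i$ on $S$, then $\sqrt N|\la h,w\ra|\le Nm/L$. Next round $(S,w)$ to a member of $\cN$, rounding $m$ upward. Then $r$ decreases, and shrinking $y$ preserves $y\in\cB$. So rounding costs $O(\iota\|H\|+1)$. With Lemma~\ref{lem:resample} we obtain
\begin{equation}\label{eq:step1}
\E_hF(H+\psi(\mm))\le\E_h\max_{(S,w)\in\cN}\Big\{\E'F(H+Z'_{S,w};\nu_{S,r})+\psi(m)-\frac{Nm}{4\beta}+o(Nm)\Big\}+O(N\eta).
\end{equation}

Fix $(S,w)$ and split $Z'_{S,w}$ by its degree in $y$. The parts involve disjoint sets of couplings. The constant part has mean zero and drops out. Put $\sigma^2=\xi'(m)-\xi'(0)\ll m$. At cost $o(N(m+\eta))$, Lemma~\ref{lem:exchange} replaces the part of degree at least two by $G_{\chi_m}+E_m$, where
\[
\chi_m(t)=\xi(m+t)-\xi(m)-\xi(t)-\sigma^2t.
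\]

The linear part is $\sqrt N\sum_{i\notin S}v_iy_i$, with independent coefficients
\[
v_i=\sum_{I}c_IX'_{I+i},\qquad c_I=\gamma_{|I|+1}\sqrt{(|I|+1)n_I}\,w^I,\qquad\sum_Ic_I^2=\sigma^2.
\]
Here $I$ ranges over multisets in $S$ with $1\le|I|<P$. Keep the $K$ coefficients of largest magnitude, or all of them if there are fewer. Round them away from zero to multiples $c'_I$ of $\sigma/K$. The remaining coefficients have magnitude at most $\sigma/\sqrt K$. Round their Euclidean norm up to a multiple $\sigma'$ of $\sigma/K$. Call the data $\pi=(m,\sigma',(I,c'_I)_{I\text{ kept}})$ the \emph{pattern} of $(S,w)$. There are $e^{O(\log^2N)}$ patterns.

For every $i\in[N]$ define
\[
v_i^\pi=\sum_{I\text{ kept}}c'_IX''_{I,i}+\sigma'g_i+\sigma\Xi_i.
\]
All variables here are fresh and independent, $X''_{I,i}$ has the law of $X_{I+i}$, and $\Xi_i$ has the law of $\Xi$. (If $\sigma=0$, put $v^\pi=0$.) By Lemma~\ref{lem:cx}, $v_i\preceq v_i^\pi$ for $i\notin S$. The $v_i^\pi$ have a common variance $\varsigma^2\in[\sigma^2,(1+o(1))\sigma^2]$, and they satisfy the tail bound of Proposition~\ref{prop:flat}.

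Now (F1) and Lemma~\ref{lem:slice}(b), together with $k\log N/\beta=o(\psi(m))$, give
\begin{gather*}
\E'F(H+Z'_{S,w};\nu_{S,r})\le\Phi_\pi+o(\psi(m)+N\eta)+O(\iota\|H\|),\\
\Phi_\pi:=\E'F\big(H+G_{\chi_m}+\sqrt N\la v^\pi,\cdot\ra+E_m;\nu_{\emptyset,r}\big).
\end{gather*}
The function $\Phi_\pi$ of $X$ depends on $(S,w)$ only through $\pi$. By Lemma~\ref{lem:conc}, we may replace every $\Phi_\pi$ by $\E_h\Phi_\pi$ inside the maximum, at total cost $O(L^P\sqrt N\log N)=o(N\eta)$.

To bound $\E_h\Phi_\pi$, apply Lemma~\ref{lem:exchange} with $S=\emptyset$ to replace $H$ by $H^\flat+E_0$. The two independent error fields are together dominated by $\sqrt2E_m$. Enlarge $\nu_{\emptyset,r}$ to $\mu_{\emptyset,r}$ and apply Proposition~\ref{prop:flat}. The resulting mixture is
\[
\bar\zeta(r^2t)=\xi_m(t)+\tau^2t,\qquad\tau^2=r^2(\varsigma^2-\sigma^2+2s_*^2)=o(m+\eta).
\]
Lemma~\ref{lem:cost} therefore gives
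\[
\E_h\Phi_\pi+\psi(m)-\frac{Nm}{4\beta}\le\cF(\xi)-\psi(m)+Y_0(h)+o(N(m+\eta)).
\]
The term $-\psi(m)$ absorbs all errors $o(Nm)$ and $o(\psi(m))$. Substitute into \eqref{eq:step1} and average over $h$.
\end{proof}

\subsection{Lower bound from delocalized vectors}
Let $\nu^*$ be the restriction of $\mu$ to $2\cB$.

\begin{lemma}\label{lem:deloc}
We have $\E|F(H^\flat;\nu^*)-\cF(\xi)|\ll N\eta$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:flat} gives $\E|F(H^\flat)-\cF(\xi)|\ll N\eta$. Put
\[
U=F(H^\flat+\psi(\mm))-F(H^\flat)+1/\beta\ge1/\beta.
\]
Then $\E U\ll N\eta$, by \eqref{eq:upper} applied to $H^\flat$. With overwhelming probability $h$ is good, \eqref{eq:rmt} holds, and $\|H^\flat\|\ll N$. Since $\nu^*\le\mu$, it suffices to show that on this event
\begin{equation}\label{eq:box}
F(H^\flat)\le F(H^\flat;\nu^*)+O(U+1).
\end{equation}

Define $m_0$ by $\psi(m_0)=U$. If $m_0>1/8$ then $U\gg N$ and \eqref{eq:box} is trivial. Otherwise, Markov's inequality shows that $\{\mm>m_0\}$ has Gibbs probability at most $1/e$. Apply Lemma~\ref{lem:slice}(a) with $\varphi=0$ on $[0,m_0]$ and $\varphi=-\infty$ elsewhere. It yields an admissible $(S,w)$ with $m\le m_0$ and
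\[
F(H^\flat)\le F(H^\flat(w+\cdot);\nu_{S,r})+3/\beta.
\]
For a unit vector $u\in\R^{S^c}$, the function $t\mapsto H^\flat(tw+\sqrt{1-t^2m}\,u)$ has second derivative $O(Nm)$ on $[0,2]$. Hence
\[
H^\flat(w+ru)\le\tfrac12H^\flat(u)+\tfrac12H^\flat\big(2w+\sqrt{1-4m}\,u\big)+O(Nm).
\]
Also, $ru\in\cB$ implies $u\in2\cB$. Apply Cauchy--Schwarz, and then parts (b) and (c) of Lemma~\ref{lem:slice} to the two factors:
\[
F(H^\flat)\le\tfrac12F(H^\flat;\nu^*)+\tfrac12F(H^\flat)+O(\psi(m_0)+1/\beta+1).
\]
Rearranging gives \eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\varphi(\lambda)=\E_hF(H+\lambda E_0;\nu^*)$. We use Lemma~\ref{lem:exchange} with $S=\emptyset$ in both directions. Exchanging the Gaussian couplings for those of $H$ gives
\[
\varphi(1)\ge\E_hF(H^\flat;\nu^*)-o(N\eta).
\]
The reverse exchange, followed by Proposition~\ref{prop:flat} and Lemma~\ref{lem:susc}, gives
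\[
\varphi(2)\le\E_hF(H^\flat+\sqrt5E_0)+o(N\eta)\le\cF(\xi)+Y_0(h)+o(N\eta).
\]
By convexity $\varphi(0)\ge2\varphi(1)-\varphi(2)$. So Lemma~\ref{lem:deloc} yields $\E(\cF(\xi)-\varphi(0))_+\ll N\eta$. Finally $F(H)\ge F(H;\nu^*)$, and $\E_h|F(H;\nu^*)-\varphi(0)|\ll L^P\sqrt N$ by Lemma~\ref{lem:conc}.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

\subsection{Universality at All Temperatures}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prob}]
For Theorem~\ref{thm:main}, define $\alpha$ by $\alpha/(1+\alpha)=\min(c_*,1/2)$. Then $N\eta$ has the order of the claimed bound and $N^{-\eps/2}\le\eta$. If $\gamma_1>0$ then $2\alpha\le\eps$, so Lemma~\ref{lem:trunc} applies. Choose $\phi$ so small that $\varkappa\le N^{-\Omega(1)}$. Then $\E(Y+Y')\ll N\eta$.

For Theorem~\ref{thm:prob}, take $\eps=0$, $\alpha=1$ and $2P\phi<\delta$. Then $\E Y\ll N^{1/2+\delta}$, and $Y'=0$ on $\mathcal E$.

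First suppose \eqref{eq:beta} holds. Both $F(\tilde H)$ and $F(\tilde H+c_0N\mm)$ lie between $F(\tilde H)$ and $F(\tilde H+\psi(\mm))$. By Proposition~\ref{prop:core} and the identity $|z|=z+2(-z)_+$, both are within $O(N\eta)$ of $\cF(\xi)=\E F_\beta(\vec G)$ in $L^1$. Lemma~\ref{lem:trunc} and convexity give
\[
2F(\tilde H)-F(\tilde H+c_0N\mm)-Y-Y'\le F(H)\le F(\tilde H+c_0N\mm)+Y+Y'.
\]
This proves both theorems in the range \eqref{eq:beta}.

The free energy is nondecreasing in $\beta$. Let $\beta\ge\beta_1=(\log N)/\eta$. Restricting to a cap of radius $\iota$ about a maximizer gives $0\le F_\beta-F_{\beta_1}\le\iota\|H\|+O(N\eta)$, for both $\vec J$ and $\vec G$. So the result at $\beta_1$ implies the result at $\beta$.

For $\beta\le\eta$ we have $F_0\le F_\beta\le F_\eta$ and $\E F_0^2\le N\xi(1)$. Jensen's inequality gives $0\le\E F_\beta(\vec G)\le N\eta\,\xi(1)/2$. So the result at $\eta$ implies the result at $\beta$.
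\end{proof}

\subsection{Necessity of the Error Terms}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Constants may now depend on $\beta$. Couplings that we do not specify are Gaussian.

Suppose $\gamma_1=0$, and pick $p$ with $\gamma_p>0$. Let $A$ be a large constant. For $|I|=p$, let $X_I$ be symmetric, with $|X_I|=A\sqrt N$ with probability $(A\sqrt N)^{-2p-\eps}$. Otherwise let $|X_I|=a$, where $a\le1$ makes the variance one. The moment bounds hold.

With probability $\gg_AN^{-\eps/2}$, exactly one of these couplings is large and it is positive. Condition on this event and on the position $I$ of that coupling. The other couplings remain centered. There is a cap of measure $e^{-O(N)}$ on which $x^I\gg1$. By Jensen's inequality on this cap, the conditional mean of $F_\beta(\vec J)$ is at least $\Omega(AN)-O(N)$. For large $A$ this exceeds $\E F_\beta(\vec G)+N$. The $L^1$ error is therefore $\gg N^{1-\eps/2}$.

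Now suppose $\gamma_1>0$, and take all couplings with $|I|\ge2$ Gaussian. Let $\zeta=\xi-\gamma_1^2t$ and $\Psi(s)=\E F(G_\zeta+\gamma_1sNx_1)$. Then $\Psi$ is convex and $\E[F_\beta(\vec J)\mid h]=\Psi(|h|/\sqrt N)$. By (F1), $\cF(\zeta_m)\ge\cF(\zeta((1-m)t))\ge\cF(\zeta)-O(Nm)$. The proof of \eqref{eq:tilt} applies to every $\beta\in(0,\infty]$, so for a small constant $m$,
\[
\Psi(1/2)-\Psi(0)\ge\tfrac12\gamma_1N\sqrt m-O(Nm)-o(N)\gg N.
\]
By convexity, $\Psi(s')-\Psi(s)\gg N(s'-s)$ whenever $s'\ge s\ge1/2$.

For Gaussian $h$, the norm $|h|$ has fluctuations of order one, so the $L^1$ error is $\gg\sqrt N$. Alternatively, let $h_i$ be symmetric with $|h_i|=N^{1/(2+\eps)}$ with probability $1/N$. Otherwise let $|h_i|=a$, where $a=1-o(1)$ makes the variance one. Then $|h|^2$ takes each of the values $Na^2$ and $(N-1)a^2+N^{2/(2+\eps)}$ with probability tending to $1/e$. The corresponding values of $\Psi$ differ by $\gg N^{2/(2+\eps)}=N^{1-c_*}$. One of these two disorders gives the claimed bound.
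\end{proof}

\end{document}
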